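\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\W}{{\cal W}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{\bf The threshold for gauge dependence of QED amplitudes in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First order QED amplitudes in the expanding de Sitter space are gauge dependent, and it has been argued that for massive fermions this happens whenever the scale factor diverges. We find the exact gauge variation of the $S$-matrix of a Dirac field in an external potential of arbitrary strength in a flat FRW universe, and obtain a different criterion. The transition probabilities are gauge invariant if and only if free particles cover an infinite comoving distance both towards the past and towards the future. For a massive field in an expanding universe the future condition is $\int dt/a^2=\infty$, so that the radiation era is the borderline case. We also obtain the exact $S$-matrix in a static magnetic field. In the gauge invariant regime the field leaves the spectrum of the created particles unchanged, and in de Sitter space the pair creation amplitude can be resummed to all orders.
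\end{abstract}

In Minkowski space a spatially localized gauge transformation has no effect on the $S$-matrix. This can fail in an expanding universe. Nicolaevici \cite{nico} and Nicolaevici and Farkas \cite{nf} showed that first order amplitudes in de Sitter (dS) space, such as those used for fermion production in a magnetic field in Ref.~\cite{cruc}, change by a surface term from the infinite future. (The reply \cite{reply} maintains that one should work in the Coulomb gauge only.) It was further argued in Ref.~\cite{nf} that for a massive field the effect occurs in every flat FRW universe with $a(t)\to\infty$. Whether it survives beyond perturbation theory was left open.

We settle both questions here, for every scale factor that is monotone near the two ends of time. Our main result, Theorem~1, gives the exact transformation law of the $S$-matrix and a necessary and sufficient condition for gauge invariance. It shows that the general claim of Ref.~\cite{nf} does not hold: for $a\sim t^\alpha$ with $0<\alpha\le 1/2$ the surface term vanishes, although the expansion is infinite. For $\alpha>1/2$ the gauge dependence is present and is not removed by resummation. Theorem~2 then expresses the exact $S$-matrix in a static magnetic field, for all these scale factors, through the flat space Weyl equation.

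The integral $\int dt/a^2$ is familiar from the free streaming of nonrelativistic particles \cite{kolb}. The borderline role of $a\sim t^{1/2}$ appears in phase mixing for the Vlasov equation \cite{tv} and in the spreading of Gaussian packets \cite{zari}. To our knowledge it has not been connected with gauge invariance. Our tools are adapted from ordinary scattering theory: nonstationary phase, Cook's method and the invariance principle \cite{rs}, together with the supersymmetric structure of the magnetic Dirac operator \cite{thal}.

\section{The exact amplitudes}

We consider the metric
\begin{equation}
ds^2=dt^2-a^2d{\bf x}^2=a^2(d\eta^2-d{\bf x}^2),\qquad \eta\in(\eta_-,\eta_+),
\end{equation}
where the endpoints may be finite or infinite, and we fix a reference time $\eta_0$. For a Dirac field of mass $m\ge0$ we put $M(\eta)=ma(\eta)$. We assume that $a$ is positive and continuously differentiable, and that
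\begin{equation}
\int_{\eta_-}^{\eta_+}d\eta\,\frac{|M'|}{p^2+M^2}<\infty
\label{bv}
\end{equation}
for one, and hence every, $p>0$. This says that $\arctan(M/p)$ has bounded variation, which is automatic if $a$ is monotone near both ends. It implies that $M$ has limits $M_\pm\in[0,\infty]$ at $\eta_\pm$.

In the Cartesian tetrad the rescaled field $\chi=a^{3/2}\psi\in L^2(\mathbb R^3,\mathbb C^4)$ obeys
\begin{equation}
i\partial_\eta\chi=(-i\alpha^j\partial_j+M\beta+V_A)\chi,\qquad V_A=e(A_0+\alpha^jA_j),
\label{dirac}
\end{equation}
with $e\neq0$ and $A_\mu$ the components in conformal coordinates. Potentials and gauge functions are taken smooth, and bounded together with their derivatives on compact $\eta$ intervals. We denote by $U_A(\eta)$ the unitary evolution from $\eta_0$ to $\eta$, so that a vector $\phi\in L^2$ labels the free solution $U_0(\eta)\phi$. The wave operators and the $S$-matrix are
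\begin{equation}
\W_\pm[A]=\slim_{\eta\to\eta_\pm}U_A(\eta)^\dagger U_0(\eta),\qquad
S[A]=\W_+[A]^\dagger\,\W_-[A],
\label{defS}
\end{equation}
where s-lim means convergence in norm on each vector. The limits exist if $\int d\eta\,\|V_A\|<\infty$, by the Dyson series. We will see in Sec.~4 that they also exist for static magnetic fields.

The exact amplitudes are $\A_{i\to f}=\langle\phi_f,S\phi_i\rangle$. Their first order term is the quantity studied in Refs.~\cite{nico,nf,cruc},
\begin{equation}
\A^{(1)}_{i\to f}=-ie\int d^4x\sqrt{-g}\,\bar\psi_f\gamma^\mu\psi_i\,A_\mu .
\label{first}
\end{equation}
Notice that $S$ does not depend on any choice of $in$ or $out$ modes, which only select a basis for its matrix elements. In the quantized theory $S$ is the Bogoliubov transformation between the incoming and outgoing fields. It determines their occupation numbers and correlation functions, and also the Fock space $S$-matrix, up to a phase, whenever the latter exists.

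We will consider the transformations $A_\mu\to A_\mu+\partial_\mu\Lambda$ with $\Lambda$ real and
\begin{equation}
\sup_{\bf x}|\Lambda(\eta,{\bf x})-\Lambda_\pm({\bf x})|\to0\quad(\eta\to\eta_\pm),\qquad
\Lambda_\pm({\bf x})\to0\quad(|{\bf x}|\to\infty).
\label{class}
\end{equation}
The second condition sets aside the gauge transformations that act at spatial infinity, which are nontrivial already in Minkowski space.

\section{Gauge invariance and the expansion law}

A free particle with comoving momentum $p>0$ has the speed $|d{\bf x}/d\eta|=p/\sqrt{p^2+M^2}$. The comoving distances it covers towards the future and the past are
\begin{equation}
L_\pm=\left|\int_{\eta_0}^{\eta_\pm}\frac{p\,d\eta}{\sqrt{p^2+M^2}}\right| .
\label{defL}
\end{equation}
Whether they are finite does not depend on $p$. We also introduce $\mu(\eta)=\int_{\eta_0}^\eta M\,d\eta'=m(t-t_0)$.

\begin{theorem}
Assume Eqs.~(\ref{bv}) and (\ref{class}).

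(i) The limits $Q_\pm=\slim_{\eta\to\eta_\pm}U_0(\eta)^\dagger\Lambda(\eta)U_0(\eta)$ exist and are given by
\begin{equation}
Q_\pm=\begin{cases}0,& L_\pm=\infty,\\ Z_\pm^\dagger\,\Lambda_\pm({\bf x})\,Z_\pm,& L_\pm<\infty,\end{cases}
\label{Q}
\end{equation}
where in the second case $Z_\pm=\slim_{\eta\to\eta_\pm}e^{i\beta\mu(\eta)}U_0(\eta)$ exists and is unitary.

(ii) If the wave operators exist for $A$, they exist for $A+\partial\Lambda$, and
\begin{equation}
S[A+\partial\Lambda]=e^{-ieQ_+}\,S[A]\,e^{ieQ_-}.
\label{ward}
\end{equation}

(iii) For any such $A$ with $S[A]\ne0$, the probabilities $|\A_{i\to f}|^2$ are invariant under all transformations (\ref{class}) if and only if $L_+=L_-=\infty$.
\end{theorem}

The proof is given in the next section. Let us first see what the criterion means for a nondecreasing scale factor. The past condition is then $\eta_-=-\infty$, i.e.\ the absence of a particle horizon. The future condition is
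\begin{equation}
\int^{t_+}\frac{dt}{a^2}=\infty\quad(m>0),\qquad\qquad \int^{t_+}\frac{dt}{a}=\infty\quad(m=0),
\label{crit}
\end{equation}
where $t_+$ corresponds to $\eta_+$. The massless condition confirms the expectation in Ref.~\cite{nf}. The massive condition, however, is compatible with $a\to\infty$. As an example take, in suitable units,
\begin{equation}
a(\eta)=\eta+\sqrt{1+\eta^2},\qquad \eta\in\mathbb R .
\end{equation}
This universe starts in a dS phase, $a\simeq-1/2\eta$, and ends in a radiation era, $a\simeq2\eta\simeq2\sqrt t$. It expands without bound, but $L_\pm=\infty$ and $S[A]$ is exactly gauge invariant. If the final era is matter dominated instead, $L_+$ is finite and the exact probabilities depend on the gauge.

The same criterion follows with the adiabatic decoupling used in Ref.~\cite{nf}. Let $h_\varepsilon(\eta)$ vanish at both ends, with $\int|h'_\varepsilon|\,d\eta\le C$, and let $h_\varepsilon\to1$, $h_\varepsilon'\to0$ uniformly on compact intervals. Put $F(\eta)=\langle\phi_f,U_0^\dagger\Lambda U_0\phi_i\rangle$. By current conservation the decoupled variation of Eq.~(\ref{first}) is
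\[
\Delta\A^{(1)}(\varepsilon)=-ie\int d\eta\,h_\varepsilon F'=ie\int d\eta\,h'_\varepsilon F .
\]
By (i), $F$ has limits $F_\pm$. A compact interval $[\eta_1,\eta_2]$ does not contribute for $\varepsilon\to0$. The integral of $h_\varepsilon'F$ over $\eta>\eta_2$ equals $-h_\varepsilon(\eta_2)F_+$ up to an error $C\sup_{\eta>\eta_2}|F-F_+|$, and similarly in the past. Letting $\varepsilon\to0$ and then $\eta_{1,2}\to\eta_\mp$, we find
\begin{equation}
\lim_{\varepsilon\to0}\Delta\A^{(1)}(\varepsilon)=-ie\,\langle\phi_f,(Q_+-Q_-)\phi_i\rangle .
\label{adia}
\end{equation}
In dS space $Q_-=0$, and Eq.~(\ref{adia}) is the surface term of Ref.~\cite{nf}. Equation (\ref{ward}) shows that the higher orders exponentiate this term.

Equation (\ref{adia}) also decides the Ward identity for a vertex with one real photon. Replacing the polarization by the photon momentum corresponds to
\[
\Lambda=\int d^3{\bf q}\,g({\bf q})\,e^{-i|{\bf q}|\eta+i{\bf q}{\bf x}},
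\]
where we take $g\ne0$ smooth and compactly supported. (Complex $\Lambda$ are allowed at first order.) This solution of the flat wave equation tends to zero uniformly for $|\eta|\to\infty$. If $\eta_+$ is finite, on the other hand, then $L_+<\infty$ and $\Lambda_+\neq0$. Hence, for $\eta_-=-\infty$, the identity holds if and only if $\eta_+=\infty$, i.e.\ if there is no event horizon. For $m>0$, $\eta_-=-\infty$ and $a\sim t^\alpha$ at late times there are thus three regimes:
\begin{center}
\begin{tabular}{lcc}
 & external field probabilities & photon Ward identity\\ \hline
$0\le\alpha\le1/2$ & gauge invariant & holds\\
$1/2<\alpha\le1$ & gauge dependent & holds\\
$\alpha>1$, and dS & gauge dependent & fails
\end{tabular}
\end{center}

\section{The origin of the threshold}

We begin with the asymptotic form of the solutions. In the Dirac representation $\alpha^j=\tau_1\otimes\sigma^j$ and $\beta=\tau_3\otimes1$, where $\tau_j$ are Pauli matrices acting on the upper and lower components. The free Hamiltonian is $\tau_1D_0+M\tau_3$, with $D_0=-i\sigma^j\partial_j$. Therefore $U_0(\eta)=u(\eta,D_0)$, where the $2\times2$ unitary matrix $u$ solves
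\begin{equation}
i\partial_\eta u=(\lambda\tau_1+M\tau_3)\,u,\qquad u(\eta_0,\lambda)=1 .
\label{two}
\end{equation}
For $\lambda\neq0$ we write $\lambda=\omega\sin\theta$ and $M=\omega\cos\theta$, with $\omega=\sqrt{\lambda^2+M^2}$ and $|\theta|\le\pi/2$, and we put
\begin{equation}
R=e^{-i\theta\tau_2/2},\qquad \Phi(\eta,|\lambda|)=\int_{\eta_0}^\eta\omega\,d\eta',\qquad u=R\,e^{-i\tau_3\Phi}c .
\label{adb}
\end{equation}

\begin{lemma}
(a) For each $\lambda\ne0$, $R$ and $c$ have unitary limits $R_\pm$, $c_\pm$ at $\eta_\pm$.

(b) If $L_\pm<\infty$, the unitary limit $z_\pm(\lambda)=\lim_{\eta\to\eta_\pm}e^{i\tau_3\mu}u(\eta,\lambda)$ exists for every real $\lambda$.
\end{lemma}

\noindent{\it Proof.} Since $\lambda\tau_1+M\tau_3=\omega R\tau_3R^{-1}$, Eq.~(\ref{two}) becomes
\[
c'=\frac i2\,\theta'\,e^{i\tau_3\Phi}\tau_2\,e^{-i\tau_3\Phi}c,\qquad \theta'=-\frac{\lambda M'}{\omega^2}.
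\]
Thus $\|c'\|=|\theta'|/2$, which is integrable by Eq.~(\ref{bv}). This proves (a).

For (b), note that $e^{i\tau_3\mu}u=1$ at $\lambda=0$, so let $\lambda\ne0$. If $M_\pm<\infty$, then $L_\pm<\infty$ forces $\eta_\pm$ to be finite. The generator in Eq.~(\ref{two}) is then bounded near this end, and both $u$ and $\mu$ converge. If $M_\pm=\infty$, then $R\to1$ and
\[
e^{i\tau_3\mu}u=e^{-i\tau_3(\Phi-\mu)}c+o(1).
\]
The phase $\Phi-\mu$ converges, because $0\le\omega-M\le\lambda^2/\omega$ is integrable when $L_\pm<\infty$. \hfill$\Box$

\medskip
Bounded functions that converge pointwise converge strongly when evaluated at a self-adjoint operator. As $D_0$ has no kernel, part (a) implies that for every $\phi$ and $\eta\to\eta_\pm$
\begin{equation}
U_0(\eta)\phi=e^{-i\Phi}K_\pm P_\pm\phi+e^{i\Phi}K_\pm(1-P_\pm)\phi+o(1)
\label{asym}
\end{equation}
in norm. Here $\Phi=\Phi(\eta,|{\bf p}|)$, and
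\[
K_\pm=R_\pm c_\pm,\qquad P_\pm=\tfrac12\,c_\pm^\dagger(1+\tau_3)c_\pm
\]
are evaluated at $D_0$. The projectors $P_-$ and $P_+$ select the solutions of positive frequency in the past and in the future.

The derivative $\partial_p\Phi$ is the distance covered by the particle. The next lemma makes precise that a wave packet moves out to this distance.

\begin{lemma}
Let the Fourier transform $\hat\xi$ be smooth and supported in $0<p_1\le|{\bf p}|\le p_2$. For $s\ge0$ put $\Psi(p)=sp+|\Phi(\eta,p)|$ and $\ell=\Psi'(p_1)$. Then, for $\rho>0$ and $\ell\ge1$,
\begin{equation}
\big\|(1+|{\bf x}|)^{-\rho}\,e^{\pm i\Psi(|{\bf p}|)}\xi\big\|\le C\,\ell^{-\rho},
\label{esc}
\end{equation}
with $C$ independent of $s$ and $\eta$.
\end{lemma}

\noindent{\it Proof.} The velocity $p/\omega$ is nondecreasing in $p$, so $\Psi'\ge\ell$ on $[p_1,p_2]$. By the homogeneity of $\omega$ in $(p,M)$ we have $|\partial_p^j\omega|\le C_j\,\omega^{1-j}$ for $j\ge2$. Hence, on the same interval and uniformly in $M$,
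\[
|\partial_p^j\omega(p)|\le C'_j/\omega(p_1),\qquad j\ge1 .
\]
Integration over time gives $|\Psi^{(j)}|\le C''_j\,\ell$.

Now write $e^{\pm i\Psi}\xi$ as a Fourier integral in spherical coordinates ${\bf p}=p\,{\bf n}$. For $|{\bf x}|\le\ell/2$ the phase $p\,{\bf n}{\bf x}\pm\Psi(p)$ has a $p$-derivative of modulus at least $\ell/2$, and all its $p$-derivatives are $O(\ell)$. After $N$ integrations by parts in $p$ the integral is $O(\ell^{-N})$. This ball therefore contributes $O(\ell^{3/2-N})$ to the norm, for any $N$. Outside the ball the weight is at most $(\ell/2)^{-\rho}$, and $e^{\pm i\Psi}$ is unitary. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem 1.} (i) By Eq.~(\ref{class}) we can replace $\Lambda(\eta)$ by $\Lambda_\pm$.

Suppose that $L_\pm=\infty$, and use Lemma~2 with $s=0$. Then $\ell\to\infty$ for $\eta\to\eta_\pm$. The vectors in the lemma are dense, and $\Lambda_\pm$ is a uniform limit of bounded functions with compact support. It follows that $\Lambda_\pm e^{i\Phi}\xi$ and $\Lambda_\pm e^{-i\Phi}\xi$ tend to zero for all $\xi\in L^2$. Equation (\ref{asym}) gives $\Lambda_\pm U_0(\eta)\phi\to0$, i.e.\ $Q_\pm=0$.

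Suppose that $L_\pm<\infty$. By Lemma~1(b), $e^{i\beta\mu}U_0$ and its adjoint converge strongly to $Z_\pm=z_\pm(D_0)$ and $Z_\pm^\dagger$. Since $\beta$ commutes with $\Lambda_\pm$,
\[
U_0^\dagger\Lambda_\pm U_0=(e^{i\beta\mu}U_0)^\dagger\Lambda_\pm(e^{i\beta\mu}U_0)\;\to\;Z_\pm^\dagger\Lambda_\pm Z_\pm .
\]

(ii) The gauge covariance of Eq.~(\ref{dirac}) gives $U_{A+\partial\Lambda}(\eta)=e^{-ie\Lambda(\eta)}U_A(\eta)\,e^{ie\Lambda(\eta_0)}$, so that
\[
U_{A+\partial\Lambda}^\dagger U_0=e^{-ie\Lambda(\eta_0)}\,\big(U_A^\dagger U_0\big)\,\exp\big(ie\,U_0^\dagger\Lambda U_0\big).
\]
The exponent is uniformly bounded and converges strongly. Therefore
\[
\W_\pm[A+\partial\Lambda]=e^{-ie\Lambda(\eta_0)}\,\W_\pm[A]\,e^{ieQ_\pm},
\]
and the first factor cancels in $S$.

(iii) If $L_+=L_-=\infty$, Eq.~(\ref{ward}) says that $S$ is invariant. If $L_+<\infty$, choose $\Lambda_-=0$ and $\Lambda_+=e^{-{\bf x}^2}$. The level sets of $e^{-ie\Lambda_+}$ have measure zero, so $e^{-ieQ_+}$ has no eigenvectors. Take $\phi_i$ with $\phi_f=S[A]\phi_i\neq0$. The Schwarz inequality is then strict:
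\[
|\langle\phi_f,S[A+\partial\Lambda]\phi_i\rangle|=|\langle\phi_f,e^{-ieQ_+}\phi_f\rangle|<\|\phi_f\|^2=|\langle\phi_f,S[A]\phi_i\rangle| .
\]
If $L_-<\infty$, the same argument applies to $S^\dagger$. \hfill$\Box$

\medskip
We can now see what is missed in the argument of Ref.~\cite{nf}. The momentum term in the Dirac equation is dropped there because $p/a\to0$. Its accumulated effect on the phase, however, is
\begin{equation}
\Phi-m(t-t_0)=\int_{\eta_0}^\eta\frac{p^2\,d\eta'}{\omega+M}\simeq\frac{p^2}{2m}\int^t\frac{dt'}{a^2}.
\end{equation}
When this integral diverges, modes with different $p$ keep dephasing, even though their frequencies all tend to $m$. The particle then leaves every bounded comoving region, and with it the region where $\Lambda$ is appreciable. When the integral converges, the particle comes to rest at the position $Z_+^\dagger{\bf x}Z_+$ and acquires the phase $-e\Lambda_+$ of that point.

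\section{Pair creation in a magnetic field}

We turn to the process of Ref.~\cite{cruc}. Let
\begin{equation}
A_0=0,\qquad A_j=A_j({\bf x}),\qquad |A_j|\le C(1+|{\bf x}|)^{-\rho},\quad\rho>1,
\label{mag}
\end{equation}
with no restriction on the strength. A dipole with a smoothed core has $\rho=2$. The Hamiltonian is $\tau_1D+M\tau_3$, where $D=D_0+v$ and $v=e\sigma^jA_j$. Since $D$ is time independent and commutes with the $\tau_j$,
\begin{equation}
U_A(\eta)=u(\eta,D),
\label{UA}
\end{equation}
with the same function $u$ as before. This is the counterpart, for an arbitrary field, of the Landau level separation used for uniform fields (see Refs.~\cite{haou,bava} for scalar particles).

On the states of helicity $\kappa={\rm sgn}\,D_0=\pm1$ we define the wave operators of the flat space Weyl equation,
\begin{equation}
\Omega_\pm=\slim_{s\to\pm\infty}e^{is\kappa D}e^{-is\kappa D_0}.
\label{Om}
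\end{equation}
They do not depend on $m$ or $a$. Because $\kappa D_0=|{\bf p}|$, the $s$-derivative of the right hand side on a vector $\xi$ has the norm $\|v\,e^{-is|{\bf p}|}\xi\|$. For the vectors of Lemma~2 this is $O(|s|^{-\rho})$, so the limits exist. They satisfy $g(D)\Omega_\pm=\Omega_\pm g(D_0)$ for bounded Borel functions $g$. In particular, the two helicities have orthogonal images and $\Omega_\pm^\dagger\Omega_\pm=1$.

It is known that for matrix potentials with the decay (\ref{mag}) the wave operators of the massless Dirac operator are complete \cite{yafa,care}. This means that $\Omega_\pm\Omega_\pm^\dagger=E_{\rm ac}$, the projector on the absolutely continuous subspace of $D$. We will need this fact only for unitarity and for the occupation numbers.

\begin{theorem}
For every scale factor satisfying Eq.~(\ref{bv}) and every potential (\ref{mag}), the wave operators (\ref{defS}) exist and are given by
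\begin{equation}
\W_\pm=\begin{cases}\Omega_\pm P_\pm+\Omega_\mp(1-P_\pm),& L_\pm=\infty,\\[2pt]
z_\pm(D)^\dagger\,z_\pm(D_0),& L_\pm<\infty.\end{cases}
\label{Wmag}
\end{equation}
\end{theorem}

\noindent{\it Proof.} For $L_\pm<\infty$, write $U_A^\dagger U_0=(e^{i\beta\mu}U_A)^\dagger(e^{i\beta\mu}U_0)$ and use Eq.~(\ref{UA}) and Lemma~1(b).

Let $L_+=\infty$. Take $\xi$ of definite helicity as in Lemma~2, and put $r=\partial_p\Phi(\eta,p_1)$, which tends to infinity for $\eta\to\eta_+$. Integrating the $s$-derivative in Eq.~(\ref{Om}) and using Eq.~(\ref{esc}), we obtain
\[
\|(\Omega_\pm-1)e^{\mp i\Phi}\xi\|\le\int_0^\infty ds\,\|v\,e^{\mp i(s|{\bf p}|+\Phi)}\xi\|\le C\int_0^\infty\frac{ds}{(s+r)^{\rho}}\;\to\;0 .
\]
By density the limit is zero for all $\xi$. If $\phi=P_+\phi$, Eq.~(\ref{asym}) and the intertwining relation now give
\[
U_0(\eta)\phi=\Omega_+U_0(\eta)\phi+o(1)=U_A(\eta)\,\Omega_+\phi+o(1),
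\]
so that $\W_+\phi=\Omega_+\phi$. If $P_+\phi=0$, the phase has the opposite sign and $\W_+\phi=\Omega_-\phi$. In the past $\Phi$ is negative, which exchanges $\Omega_+$ and $\Omega_-$. \hfill$\Box$

\medskip
Consider first the gauge invariant regime $L_+=L_-=\infty$. The Weyl scattering operator $\Sigma=\Omega_+^\dagger\Omega_-$ is unitary and commutes with $D_0$ and the $\tau_j$, hence with $P_\pm$. Equation (\ref{Wmag}) gives the unitary operator
\begin{equation}
S=\Sigma\,P_+P_-+\Sigma^\dagger(1-P_+)(1-P_-)+P_+(1-P_-)+(1-P_+)P_- .
\label{Sdisp}
\end{equation}
The last two terms are those that convert negative into positive frequencies and conversely, and they do not contain the field at all. In the $in$ vacuum the occupied states are those in the range of $1-P_-$. The occupation operator of the outgoing electrons is therefore
\begin{equation}
P_+S(1-P_-)S^\dagger P_+=P_+(1-P_-)P_+ ,
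\end{equation}
which is exactly that of purely gravitational creation. The same holds for the positrons. The field does appear in the pair correlation,
\[
P_+S(1-P_-)S^\dagger(1-P_+)=\Sigma\,P_+(1-P_-)(1-P_+).
\]
It thus changes the relative direction of the two partners, but not the momentum or helicity distribution of either one.

Consider next dS space, where $M=-k/\eta$ with $k=m/H$, and $L_-=\infty$, $L_+<\infty$. Now $P_-$ defines the Bunch-Davies vacuum, and Theorem~2 gives
\begin{equation}
S(1-P_-)=Z_+^\dagger\,\Omega_+\,Z_+(1-P_-).
\label{SdS}
\end{equation}
The positive frequency solution of Eq.~(\ref{two}) with $\lambda=\kappa p$ is \cite{cruc,nf}
\[
w=\frac{\sqrt{\pi y}}{2}\begin{pmatrix}e^{\pi k/2}H^{(1)}_{1/2-ik}(y)\\[2pt] \kappa\,e^{-\pi k/2}H^{(1)}_{1/2+ik}(y)\end{pmatrix},\qquad y=-p\eta,
\]
and the negative frequency solution is orthogonal to it. We have $e^{i\tau_3\mu}=(\eta/\eta_0)^{-ik\tau_3}$. Using $H^{(1)}_\nu(y)\simeq-\frac i\pi\Gamma(\nu)(y/2)^{-\nu}$ for $y\to0$ and $|\Gamma(\frac12+ik)|^2=\pi/\cosh\pi k$, we find that $Z_+$ maps the two solutions, up to a choice of phases, to
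\begin{equation}
b_+=\begin{pmatrix}\sqrt{1-n}\;e^{i\vartheta}\\ \kappa\sqrt n\;e^{-i\vartheta}\end{pmatrix},\qquad
b_-=\begin{pmatrix}-\kappa\sqrt n\;e^{i\vartheta}\\ \sqrt{1-n}\;e^{-i\vartheta}\end{pmatrix},\qquad n=\frac1{e^{2\pi k}+1},
\label{b}
\end{equation}
where $\vartheta=k\ln p+{\rm const}$.

Let $|{\bf p}\kappa\rangle$ be the two-component helicity plane waves. By Eq.~(\ref{SdS}), the amplitude from the negative frequency mode $({\bf p}',\kappa')$ to the positive frequency mode $({\bf p},\kappa)$ is $b_+(\lambda)^\dagger b_-(\lambda')\langle{\bf p}\kappa|\Omega_+|{\bf p}'\kappa'\rangle$, where
\[
b_+(\lambda)^\dagger b_-(\lambda')=\frac{\kappa(p/p')^{ik}-\kappa'(p'/p)^{ik}}{2\cosh\pi k}.
\]
This overlap is smooth for $p,p'>0$ and vanishes at $\lambda=\lambda'$, so it can be divided by $\lambda-\lambda'$. The intertwining relation reads $[D_0,\Omega_+]=-v\,\Omega_+$. We thus obtain, as an identity of distributions for $p,p'>0$,
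\begin{equation}
\A({\bf p}\kappa,{\bf p}'\kappa')=\frac{\kappa'(p'/p)^{ik}-\kappa(p/p')^{ik}}{2(\kappa p-\kappa'p')\cosh\pi k}\;\langle{\bf p}\kappa|\,v\,\Omega_+|{\bf p}'\kappa'\rangle .
\label{exact}
\end{equation}
Setting $\Omega_+=1$ gives the first order amplitude considered in Ref.~\cite{cruc}, with positron momentum $-{\bf p}'$. This can be checked directly from Eq.~(\ref{first}), using $\partial_\eta(w_f^\dagger w_i)=i(\lambda-\lambda')\,w_f^\dagger\tau_1w_i$. The higher orders only replace the Fourier transform of the potential by the half-shell $T$-matrix of the Weyl equation. In particular, the dependence on $m/H$ is the same to all orders.

For a pure gauge $A_j=\partial_j\Lambda({\bf x})$, Eq.~(\ref{Om}) gives $\Omega_+=e^{-ie\Lambda}$, and Eq.~(\ref{SdS}) reproduces Eq.~(\ref{ward}). The amplitude (\ref{exact}) is therefore gauge dependent. A gauge covariant statement is obtained by counting, for $m>0$, the particles of late time positive frequency, which are selected by $(1+\beta)/2$. In terms of $e^{i\beta\mu}\chi$, the projector on the occupied states tends to $\Omega_+\,b_-b_-^\dagger\,\Omega_+^\dagger$, with $b_-$ evaluated at $D_0$. By Eq.~(\ref{b}) its $\beta=1$ block is
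\begin{equation}
n\,\Omega_+\Omega_+^\dagger=\frac{E_{\rm ac}}{e^{2\pi m/H}+1}.
\end{equation}
Every scattering state thus has the same occupation number as in the absence of the field. Here and in Eq.~(\ref{Sdisp}) we make no statement about bound states of $D$, or about the change in the density of states.

\section{Some further observations}

Theorem~1 tells us which final measurements are meaningful when $L_+<\infty$. A bounded one-particle observable $B$ is unaffected by all the factors $e^{-ieQ_+}$ exactly when $Z_+BZ_+^\dagger$ commutes with all multiplications by smooth compactly supported functions. This holds if and only if $Z_+BZ_+^\dagger$ is multiplication by a $4\times4$ matrix function of ${\bf x}$. The final position and the constant matrix $\beta$ therefore qualify, but no nonconstant function of the momentum does. Consequently, no choice of $out$ modes with definite momentum restores gauge invariance. Fixing the Coulomb gauge, as in Ref.~\cite{reply}, selects one of the inequivalent momentum distributions. If $L_+=L_-=\infty$, no such selection is needed.

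Some assumption like Eq.~(\ref{bv}) is necessary. Let $M$ have, at the end of each interval $[j,j+1]$, a pulse of width $2^{-j}$ and area $\pi/2$, and let its integral over the rest of the interval be at most $2^{-j}$. Then $L_+=\infty$. For fixed $\lambda$ the evolution over one interval is $-i\tau_3e^{-i\lambda\tau_1}+O(2^{-j})$, and the square of the leading term is $-1$. Hence $(-1)^jU_0(2j)$ converges strongly to a unitary operator, and $U_0^\dagger\Lambda U_0$ does not tend to zero if $\Lambda_+\ne0$. The pulses refocus the wave packet, as in a spin echo.

Spatial flatness is not essential for Theorem~1. In an open universe $D_0$ is the Dirac operator on hyperbolic space, whose spectrum is purely absolutely continuous \cite{camp}. Lemma~1 is unchanged, and Lemma~2 can be replaced by the following argument. If $L_+=\infty$, one integration by parts gives $\int d\lambda\,g(\lambda)e^{\pm i\Phi}\to0$ for smooth $g$ with compact support away from zero, and then by density for all integrable $g$. Thus $e^{\pm i\Phi}\to0$ weakly. The product of $\Lambda_+$ with the spectral projector on $|D_0|\le N$ is compact for every $N$, so again $Q_+=0$. The past is treated in the same way.

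An instructive case is the Milne universe, $a=t$, for which $L_+<\infty$ if $m>0$. Its future boundary is the hyperboloid of final velocities in Minkowski space. The factor $e^{-ie\Lambda_+}$ then has the form of the known action of large gauge transformations on massive particles \cite{cl,kps}. This suggests viewing the effect found in Refs.~\cite{nico,nf} as such an action, which in a sufficiently fast expansion becomes available to localized gauge functions.

Our results are exact in the external field, but they include the quantized photon only at first order. We have not examined photon loops or the dependence on the gauge of the photon propagator.

\end{document}
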